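\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\tr}{\mathrm{tr}}

\theoremstyle{definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Problem}{Problem}

\begin{document}

\title{A Dichotomy for the Global Convergence \\ of the Pavon--Ferrante Algorithm \\ for Spectral Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
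The Pavon--Ferrante algorithm is known to approach its set of fixed points, and it has been conjectured to converge globally to a solution of the Kullback--Leibler spectral approximation problem. We show that it does so if and only if the normalized identity matrix is already a solution. For all other data, it fails on an open set of positive definite initial conditions. For every filter bank of order at least three, there are also priors for which it fails when started from the normalized identity. Finally, we give a correction step which acts finitely many times and makes the algorithm converge to a solution, at a geometric rate, for all data and all positive definite initial conditions.
\end{abstract}

\section{Introduction}

Many problems in spectral estimation and robust control ask for a spectral density with prescribed generalized moments, see \cite{BGL00} and the references in \cite{FRT11,B18}. In the formulation of Georgiou and Lindquist \cite{GL03}, the data are
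\begin{enumerate}[(i)]
\item a prior spectral density for a stationary process, and
\item the state covariance of a bank of $n$ filters driven by that process.
\end{enumerate}
Among the densities that reproduce the covariance, one selects the closest to the prior in the Kullback--Leibler sense. By duality, this amounts to finding an $n\times n$ Hermitian Lagrange multiplier.

Pavon and Ferrante \cite{PF06} proposed to compute the multiplier by a fixed-point iteration on positive semi-definite matrices of unit trace. Its positive definite fixed points solve the problem, but it also has many singular fixed points that do not. Ferrante, Ramponi, and Ticozzi \cite{FRT11} proved local convergence to the positive definite fixed points and, on the basis of simulations, conjectured that convergence is global. Baggio \cite{B18} then proved that the dual cost never increases and that every trajectory approaches the set of all fixed points. He left open whether the fixed points so approached solve the problem, and suggested that a correction of the iterates might enforce this.

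The same update has recently been studied in quantum tomography as the iterated Petz map. For finite, tomographically complete measurements, Murk, Tan, M\"uller, and \v{S}afr\'anek \cite{MTMS26} proved that either the iterates converge to the optimum or their determinant tends to zero, and they exhibited trajectories approaching non-optimal singular matrices. Sidajaya, Aw, Liu, and Scarani \cite{SALS26} measured the frequency of such failures numerically and proposed an explanation. (See \cite{O25} for spurious fixed points of a related iteration.) The observation that the update can stall at the boundary is thus due to these authors. Their results do not decide the spectral estimation case. In particular, the sufficient condition for convergence in \cite{MTMS26} requires a sublevel set of the cost free of singular matrices, whereas here every non-empty sublevel set contains a matrix of rank one.

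In this paper we settle the question raised in \cite{FRT11,B18}, for every filter bank and every prior. The algorithm converges globally to a solution if and only if $I/n$ is a solution (Theorem~\ref{thm:dich}). Hence the conjecture fails for an open dense set of priors. For $n\ge3$, the natural initialization $I/n$ does not cure the failure (Theorem~\ref{thm:init}), although it does for $n=2$ (Corollary~\ref{cor:two}). Random initialization does not cure it either (Proposition~\ref{prop:rand}). On the positive side, a correction of the kind suggested in \cite{B18} yields global convergence to a single positive definite solution at a geometric rate (Theorem~\ref{thm:corr}).

{\em Paper structure.} Section~\ref{sec:prob} recalls the problem, the algorithm, and the known results that we use. Section~\ref{sec:prelim} contains the lemmas. The main theorems are stated and proved in Section~\ref{sec:global}, and Section~\ref{sec:concl} lists what remains open.

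{\em Notation.} The unit circle and the open unit disc are $\T$ and $\D$, and $\mathcal{C}_+(\T)$ is the set of continuous, strictly positive functions on $\T$. We write $\HH_n$ for the Hermitian $n\times n$ matrices with the trace inner product, and $\Sn$ for the positive semi-definite ones with unit trace. The eigenvalues of $X\in\HH_n$ are $\lambda_1(X)\ge\dots\ge\lambda_n(X)$. The symbol $\|\cdot\|$ denotes the Euclidean or the spectral norm, $\|\cdot\|_{\mathrm F}$ the Frobenius norm, and $\|\cdot\|_\infty$ the supremum norm on $\T$. Integrals without a specified measure are taken with respect to $\de\theta/2\pi$. A sequence converges \emph{geometrically} if its distance from the limit is $O(\rho^k)$ for some $\rho<1$.

\section{Problem statement}\label{sec:prob}

\subsection{The Georgiou--Lindquist approximation problem}

Let $n\ge 2$ and $G(z)=(zI-A)^{-1}B$, where $A\in\C^{n\times n}$ is Schur stable, $B\in\C^{n\times1}$, and $(A,B)$ is reachable. Put $G_\theta:=G(e^{j\theta})$.

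\begin{Problem}[\cite{GL03}]\label{prob}
Given a prior $\Psi\in\mathcal{C}_+(\T)$ and $\Sigma>0$, minimize $\int\Psi\log(\Psi/\Phi)$ over the densities $\Phi\in\mathcal{C}_+(\T)$ such that $\int G\Phi G^*=\Sigma$.
\end{Problem}

As in \cite{FRT11,B18}, we normalize the data so that $\Sigma=I$ and $\int\Psi=1$, and we assume throughout that the constraint can be met. Define
\[
u_\theta:=\frac{G_\theta}{\|G_\theta\|},\qquad \de\mu:=\Psi\,\frac{\de\theta}{2\pi},\qquad Q_X(\theta):=u_\theta^*Xu_\theta,\qquad m(X):=\min_\theta Q_X(\theta),
\]
for $X\in\HH_n$, and let $\|\cdot\|_\mu$ be the norm of $L^2(\mu)$. Note that $0\le Q_\Lambda\le1$ for $\Lambda\in\Sn$. Let
\[
\M:=\{\Lambda\in\Sn: m(\Lambda)>0\},\qquad \M_+:=\{\Lambda\in\Sn:\Lambda>0\}\subset\M .
\]
Each $\Lambda\in\M$ determines a spectral estimate and a positive definite state covariance,
\[
\Phi_\Lambda:=\frac{\Psi}{G^*\Lambda G},\qquad R(\Lambda):=\int G\Phi_\Lambda G^*=\int\frac{u_\theta u_\theta^*}{Q_\Lambda(\theta)}\,\de\mu .
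\]

\begin{Theorem}[\cite{GL03}]
If $\Lambda\in\M$ and $R(\Lambda)=I$, then $\Phi_\Lambda$ is the unique solution $\hat\Phi$ of Problem~\ref{prob}.
\end{Theorem}

Accordingly, we call \emph{solutions} the elements of $\Sol:=\{\Lambda\in\M:R(\Lambda)=I\}$, and we put $\Pos:=\Sol\cap\M_+$. Up to an additive constant, the dual cost is
\[
\J(\Lambda):=\tr\,\Lambda-\int\log Q_\Lambda\,\de\mu,\qquad \Lambda\ge0,
\]
and its gradient is $I-R(\Lambda)$. Let $\Zz:=\{X\in\HH_n:Q_X\equiv0\}$, the space denoted by $(\mathrm{Range}\,\Gamma)^\perp$ in \cite{FRT11,B18}. Every matrix of the form $\int G\Phi G^*$ is orthogonal to $\Zz$. In particular,
\begin{equation}\label{eq:perp}
I\in\Zz^\perp,\qquad R(\Lambda)\in\Zz^\perp,
\end{equation}
so that $\tr\,\Lambda$, $\J(\Lambda)$ and $R(\Lambda)$ depend on $\Lambda$ only through $Q_\Lambda$.

\subsection{The Pavon--Ferrante algorithm}

The algorithm of \cite{PF06} starts from $\Lambda_0\in\M_+$ and iterates
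\begin{equation}\label{eq:PF}
\Lambda_{k+1}=\Theta(\Lambda_k),\qquad \Theta(\Lambda):=\int\frac{\Lambda^{1/2}u_\theta u_\theta^*\Lambda^{1/2}}{Q_\Lambda(\theta)}\,\de\mu .
\end{equation}
On $\M$ we have $\Theta(\Lambda)=\Lambda^{1/2}R(\Lambda)\Lambda^{1/2}$ and $\tr(R(\Lambda)\Lambda)=1$. Hence $\M_+$ is invariant, and the fixed points in $\M_+$ are the elements of $\Pos$. Every rank-one projection is a fixed point as well. The following is the main result of \cite{B18}. Inequality \eqref{eq:baggio} is established there in the proof of Theorem~2.

\begin{Theorem}[{\cite[Thms.~2, 3]{B18}}]\label{thm:B}
Let $\Lambda\in\M_+$ and $f:=Q_{\Theta(\Lambda)}/Q_\Lambda$. Then
\begin{equation}\label{eq:baggio}
\int f^{-1/2}\,\de\mu\le1,
\end{equation}
and $\J(\Theta(\Lambda))\le\J(\Lambda)$. Every trajectory of \eqref{eq:PF} approaches the set of fixed points of $\Theta$ in $\Sn$.
\end{Theorem}

\section{Preliminary results}\label{sec:prelim}

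By reachability, $G(z)=Tv(z)/\det(zI-A)$, where $T$ is invertible and $v(z):=[1,z,\dots,z^{n-1}]^\top$. Thus $x\mapsto p_x(z):=x^*Tv(z)$ is a conjugate-linear bijection from $\C^n$ onto the polynomials of degree at most $n-1$, and $Q_{xx^*}=|p_x|^2/\|Tv\|^2$ on $\T$. For $a\in\D$, define the hyperplane
\[
V_a:=\{x\in\C^n:p_x(a)=0\}.
\]
The first lemma produces a fixed point with range $V_a$. For $V=\C^n$ it is essentially \cite[Lem.~3.1, Thm.~3.2]{FRT11}.

\begin{Lemma}\label{lem:face}
Let $V=\C^n$ or $V=V_a$ with $a\in\D$, and let $P$ be the orthogonal projection onto $V$.
\begin{enumerate}[(i)]
\item If $X=PXP\in\HH_n$ and $m(X)>0$, then $Q_X=Q_{xx^*}$ for some $x\in V$ such that $p_x$ has degree $n-1$ and all its zeros in $\D$.
\item There exists $\Lambda_V\in\M$ with range $V$ such that $PR(\Lambda_V)P=P$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The polynomials $p_x$, $x\in V$, are the products $bq$ with $\deg q\le d$, where $(b,d)=(1,n-1)$ or $(b,d)=(z-a,n-2)$. In particular $m(P)>0$.

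(i) The function $\|Tv\|^2Q_X/|b|^2$ is a positive trigonometric polynomial of degree at most $d$. By the Fej\'er--Riesz theorem it equals $|q|^2$, where $\deg q\le d$ and $q$ has no zeros in the closed disc. Choose $x$ with $p_x(z)=b(z)z^d\,\overline{q(1/\bar z)}$.

(ii) On the cone $\{\Lambda\ge0:\Lambda=P\Lambda P\}$, the cost $\J$ is lower semicontinuous, finite at $P$, and bounded below by $\tr\,\Lambda-\log\tr\,\Lambda$. So it has a minimizer $\Lambda$. Dividing $\J(\Lambda+\varepsilon P)\ge\J(\Lambda)$ by $\varepsilon$ and letting $\varepsilon\downarrow0$, Fatou's lemma gives $\int Q_P/Q_\Lambda\,\de\mu\le\tr\,P$. The reciprocal of a smooth non-negative function with a zero is not integrable, so $m(\Lambda)>0$. For small $\varepsilon>0$, part (i) gives $x\in V$ with $Q_{\Lambda-\varepsilon P}=Q_{xx^*}$. Then $\Lambda_V:=xx^*+\varepsilon P$ is a minimizer in the relative interior of the cone, whence $P(I-R(\Lambda_V))P=0$. Finally, $\tr\,\Lambda_V=\tr(R(\Lambda_V)\Lambda_V)=1$.
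\end{proof}

In particular, $\Pos$ is not empty. We fix $\hat\Lambda\in\Pos$ and write $\hat Q:=Q_{\hat\Lambda}$ and $\hat\J:=\J(\hat\Lambda)$. Since $(-\log)''\ge1$ on $(0,1]$, for all $\Lambda\in\Sn$ and $\Lambda'\in\M$ we have
\begin{equation}\label{eq:convex}
\J(\Lambda)\ge\J(\Lambda')+\tr\big((I-R(\Lambda'))(\Lambda-\Lambda')\big)+\tfrac12\|Q_\Lambda-Q_{\Lambda'}\|_\mu^2 .
\end{equation}
It follows that $\Sol=\{\Lambda\in\Sn:Q_\Lambda=\hat Q\}$ and that $\J>\hat\J$ on $\Sn\setminus\Sol$. Moreover, $X\mapsto\|Q_X\|_\mu$ is a norm on $\Zz^\perp$. Hence there is a constant $C_0$ such that
\begin{equation}\label{eq:norms}
\|Q_X\|_\infty\le C_0\|Q_X\|_\mu,\qquad |\tr(DX)|\le C_0\|D\|_{\mathrm F}\|Q_X\|_\mu
\end{equation}
for all $X\in\HH_n$ and $D\in\Zz^\perp$.

The next lemma gives a rate for trajectories that keep away from the boundary. It combines a quantitative form of Theorem~\ref{thm:B} with Polyak's argument for gradient methods \cite{P63}.

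\begin{Lemma}\label{lem:rate}
Let $c>0$, and let $\Lambda_k\in\M_+$ satisfy $\Lambda_k\ge cI$ and $\Lambda_{k+1}-\Theta(\Lambda_k)\in\Zz$ for all $k$. Then $R(\Lambda_k)-I$ and $\Theta(\Lambda_k)-\Lambda_k$ tend to zero geometrically. If $\Lambda_{k+1}=\Theta(\Lambda_k)$ for all large $k$, then $\Lambda_k$ converges geometrically to an element of $\Pos$.
\end{Lemma}

\begin{proof}
Put $D_k:=R(\Lambda_k)-I$. The function $f:=Q_{\Lambda_{k+1}}/Q_{\Lambda_k}$ takes values in $[c,1/c]$. The functions $\log s-2(1-s^{-1/2})$ and $s-1-2(1-s^{-1/2})$ are positive for $s\ne1$, and both vanish exactly to second order at $s=1$. So there is $\beta\in(0,1)$ such that
\[
\log s\ge\beta(s-1)+2(1-\beta)(1-s^{-1/2}),\qquad s\in[c,1/c].
\]
Together with \eqref{eq:baggio} and $\tr\,\Theta(\Lambda_k)=\tr\,\Lambda_k$, this gives
\begin{align*}
\J(\Lambda_k)-\J(\Lambda_{k+1})&=\int\log f\,\de\mu\ \ge\ \beta\int(f-1)\,\de\mu=\beta\,\tr\big(R(\Lambda_k)(\Theta(\Lambda_k)-\Lambda_k)\big)\\
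&=\beta\,\tr\big(D_k\Lambda_k^{1/2}D_k\Lambda_k^{1/2}\big)\ \ge\ \beta c\|D_k\|_{\mathrm F}^2 .
\end{align*}
On the other hand, \eqref{eq:perp}, \eqref{eq:convex} and \eqref{eq:norms} give
\[
\J(\Lambda_k)-\hat\J\le C_0\|D_k\|_{\mathrm F}\|\hat Q-Q_{\Lambda_k}\|_\mu-\tfrac12\|\hat Q-Q_{\Lambda_k}\|_\mu^2\le\tfrac12C_0^2\|D_k\|_{\mathrm F}^2 .
\]
Hence $\J(\Lambda_k)-\hat\J$ tends to zero geometrically. By the first estimate so does $D_k$, and therefore so does $\Theta(\Lambda_k)-\Lambda_k=\Lambda_k^{1/2}D_k\Lambda_k^{1/2}$. Under the last hypothesis the increments of $\Lambda_k$ are geometrically small, and the limit $\Lambda\ge cI$ satisfies $R(\Lambda)=I$.
\end{proof}

We now turn to the behavior near the boundary. Fix $1\le r<n$. A \emph{leading projection} of $\Lambda\in\Sn$ is the orthogonal projection onto the span of orthonormal eigenvectors for $\lambda_1(\Lambda),\dots,\lambda_r(\Lambda)$. Given an orthogonal projection $P$ of rank $r$, partition $R\ge0$ into blocks according to $\C^n=\mathrm{ran}\,P\oplus\ker P$. When $R_{11}>0$, put
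\[
\alpha(P,R):=\lambda_{\min}(R_{11}),\qquad \sigma(P,R):=\lambda_{\max}(R_{22}-R_{21}R_{11}^{-1}R_{12}).
\]
These are continuous functions of $(P,R)$, and $\sigma(P,R)\le\|R_{22}\|\le\|(I-P)R\|$. The third bound below is of Davis--Kahan type \cite{DK70}. It shows that the leading eigenspace freezes when $\lambda_{r+1}$ decays quickly, even if that eigenspace is not the optimal one.

\begin{Lemma}\label{lem:step}
Let $\Lambda\in\M_+$, $R:=R(\Lambda)$ and $\Lambda^+:=\Theta(\Lambda)$. Let $P$ and $P^+$ be leading projections of $\Lambda$ and $\Lambda^+$, and write $\alpha:=\alpha(P,R)$, $\sigma:=\sigma(P,R)$. Then
\[
\lambda_r(\Lambda^+)\ge\alpha\lambda_r(\Lambda),\qquad
\lambda_{r+1}(\Lambda^+)\le\sigma\lambda_{r+1}(\Lambda),\qquad
\|P^+-P\|\le\frac{\|(I-P)R\|\sqrt{\lambda_{r+1}(\Lambda)}}{\alpha\lambda_r(\Lambda)} .
\]
\end{Lemma}

\begin{proof}
Both $\mathrm{ran}\,P$ and $\ker P$ are invariant under $\Lambda^{\pm1/2}$. For a unit vector $y\in\mathrm{ran}\,P$ we get $y^*\Lambda^+y\ge\alpha\lambda_r(\Lambda)$. The compression of $R^{-1}$ to $\ker P$ is the inverse of the Schur complement, so for a unit vector $y\in\ker P$ we get $y^*(\Lambda^+)^{-1}y\ge1/(\sigma\lambda_{r+1}(\Lambda))$. The first two bounds follow from the Courant--Fischer theorem. Since $P$ and $P^+$ have the same rank,
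\[
\|P^+-P\|=\|(I-P)P^+\|\le\|(I-P)\Lambda^+\|\,\|(\Lambda^+)^{-1}P^+\|=\frac{\|(I-P)\Lambda^+\|}{\lambda_r(\Lambda^+)} .
\]
To conclude, use $(I-P)\Lambda^+=\Lambda^{1/2}(I-P)\cdot(I-P)R\cdot\Lambda^{1/2}$ and $\|\Lambda\|\le1$.
\end{proof}

\begin{Lemma}\label{lem:trap}
Let $\bar\Lambda\in\M$ have rank $r<n$, let $\bar P$ be the orthogonal projection onto its range, and put $\bar R:=R(\bar\Lambda)$. Suppose that $\bar P\bar R\bar P=\bar P$ and $\sigma(\bar P,\bar R)<\sigma_0<1$. Then for every $\varepsilon>0$ there is a neighborhood $U$ of $\bar\Lambda$ in $\Sn$ such that each trajectory of \eqref{eq:PF} starting in $U\cap\M_+$, with leading projections $P_k$, satisfies
\[
\|Q_{\Lambda_k}-Q_{\bar\Lambda}\|_\infty\le\varepsilon,\qquad\|P_k-\bar P\|\le\varepsilon,\qquad\lambda_{r+1}(\Lambda_k)\le\varepsilon\sigma_0^k\qquad(k\ge0).
\]
\end{Lemma}

\begin{proof}
Choose $\alpha_0\in(\sqrt{\sigma_0},1)$, and put $\rho:=\sqrt{\sigma_0}/\alpha_0<1$ and $L:=\|\bar R\|+1$. By continuity, we may assume $\varepsilon$ so small that $\|Q_\Lambda-Q_{\bar\Lambda}\|_\infty\le\varepsilon$ and $\|P-\bar P\|\le\varepsilon$ imply
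\begin{equation}\label{eq:good}
\alpha(P,R(\Lambda))\ge\alpha_0,\qquad\sigma(P,R(\Lambda))\le\sigma_0,\qquad\|R(\Lambda)\|\le L .
\end{equation}
Let $\delta\in(0,\varepsilon]$, and suppose that $\Lambda\in\M_+$ and its leading projection $P$ satisfy
\begin{equation}\label{eq:box}
\J(\Lambda)\le\J(\bar\Lambda)+\delta,\qquad\lambda_{r+1}(\Lambda)\le\delta,\qquad\|P-\bar P\|\le\delta .
\end{equation}
Then $\|\Lambda-\bar P\Lambda\bar P\|\le3\delta$. Since $\bar P(\bar R-I)\bar P=0$, inequality \eqref{eq:convex} gives
\[
\tfrac12\|Q_\Lambda-Q_{\bar\Lambda}\|_\mu^2\le\delta+\tr\big((\bar R-I)(\Lambda-\bar P\Lambda\bar P)\big)\le(1+3n\|\bar R-I\|)\,\delta .
\]
By \eqref{eq:norms}, we can thus fix $\delta$ so that \eqref{eq:box} implies $\|Q_\Lambda-Q_{\bar\Lambda}\|_\infty\le\varepsilon$, and hence \eqref{eq:good}.

Put $\zeta_k:=\sqrt{\lambda_{r+1}(\Lambda_k)}/\lambda_r(\Lambda_k)$. For $\Lambda_0$ close enough to $\bar\Lambda$, conditions \eqref{eq:box} hold at $\Lambda_0$ and
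\[
\|P_0-\bar P\|+\frac{L\zeta_0}{\alpha_0(1-\rho)}\le\delta .
\]
Suppose that \eqref{eq:box} holds at $\Lambda_0,\dots,\Lambda_k$. For $i\le k$, Lemma~\ref{lem:step} gives
\[
\lambda_{r+1}(\Lambda_{i+1})\le\sigma_0\lambda_{r+1}(\Lambda_i),\qquad\zeta_{i+1}\le\rho\zeta_i,\qquad\|P_{i+1}-P_i\|\le L\zeta_i/\alpha_0 .
\]
Summing the last bound yields $\|P_{k+1}-\bar P\|\le\delta$. Also $\J(\Lambda_{k+1})\le\J(\Lambda_0)$ by Theorem~\ref{thm:B}. So \eqref{eq:box} holds at $\Lambda_{k+1}$, and the claim follows by induction.
\end{proof}

The last lemma provides coordinates in which the trajectory starting from $I/n$ is real. It rests on Carath\'eodory's theorem \cite[Ch.~4]{GS58}: a positive semi-definite $n\times n$ Toeplitz matrix of rank $r<n$ is a positive combination of $r$ matrices $v(z)v(z)^*$ with $z\in\T$.

\begin{Lemma}\label{lem:real}
There are distinct points $e^{j\theta_1},\dots,e^{j\theta_n}\in\T$ and an orthonormal basis $e_1,\dots,e_n$ in which $u_\theta u_\theta^*=\xi(\theta)\xi(\theta)^\top$, where $\xi(\theta)\in\R^n$ is the unit vector with coordinates
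\begin{equation}\label{eq:xi}
\xi_i(\theta)=\gamma(\theta)\,w_i\prod_{l\ne i}s_l(\theta),\qquad s_l(\theta):=\sin\frac{\theta-\theta_l}{2},
\end{equation}
with $w_i>0$ and $\gamma(\theta)>0$. In particular $\xi(\theta_i)=\pm e_i$. Moreover, for each $l\ge3$ there are real constants $a_l,b_l$ such that
\begin{equation}\label{eq:conic}
\xi_1\xi_2\equiv\xi_l\,(a_l\xi_1+b_l\xi_2).
\end{equation}
\end{Lemma}

\begin{proof}
By feasibility, $(T^*T)^{-1}$ is a positive definite Toeplitz matrix. Subtract from it the largest multiple of $v(1)v(1)^*$ that leaves it positive semi-definite, and apply Carath\'eodory's theorem to the remainder. This gives $I=\sum_{i=1}^nc_iu_{\theta_i}u_{\theta_i}^*$ with $c_i>0$. As the sum has $n$ terms, the vectors $u_{\theta_i}$ are orthonormal. The $i$th coordinate of $Tv(z)$ in this basis vanishes at $e^{j\theta_l}$ for $l\ne i$, so it is a non-zero multiple of $\prod_{l\ne i}(z-e^{j\theta_l})$. Since $e^{j\theta}-e^{j\theta_l}=2je^{j(\theta+\theta_l)/2}s_l(\theta)$, we obtain \eqref{eq:xi} after multiplying the basis vectors by unimodular constants.

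Each $s_l$ is a real linear combination of $s_1$ and $s_2$. Dividing this relation by $s_1s_2s_l$, and noting that $\xi(\theta)$ is proportional to $(w_i/s_i(\theta))_i$, we get \eqref{eq:conic} away from the points $\theta_i$. It extends to them by continuity.
\end{proof}

\section{Global convergence analysis}\label{sec:global}

Our first result determines exactly when the algorithm converges globally to a solution. Observe that $I/n\in\Pos$ if and only if
\begin{equation}\label{eq:centered}
\int\Psi\,\frac{GG^*}{G^*G}=\frac In .
\end{equation}

\begin{Theorem}\label{thm:dich}
For every filter bank and every prior, the following alternative holds.
\begin{enumerate}[(a)]
\item If \eqref{eq:centered} holds, then for every $\Lambda_0\in\M_+$ the trajectory of \eqref{eq:PF} converges geometrically to an element of $\Pos$.
\item If \eqref{eq:centered} fails, then there are $\varepsilon>0$ and a non-empty open subset of $\M_+$ from which every trajectory satisfies $\|\Phi_{\Lambda_k}-\hat\Phi\|_\infty\ge\varepsilon$ for all $k$. These trajectories have no limit point in $\Sol$, and $\lambda_n(\Lambda_k)\to0$ geometrically.
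\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We use the Ball--Barthe determinant inequality \cite{Ba98}, whose short proof we recall. Let $\Lambda\in\M_+$, and let $y_1,\dots,y_n$ be orthonormal eigenvectors of $R(\Lambda)$. By \eqref{eq:centered}, each $n|y_i^*u_\theta|^2\de\mu$ is a probability measure, so Jensen's inequality gives
\[
\log y_i^*R(\Lambda)y_i=\log\int\frac{n|y_i^*u_\theta|^2}{nQ_\Lambda}\,\de\mu\ge-\int n|y_i^*u_\theta|^2\log(nQ_\Lambda)\,\de\mu .
\]
Summing over $i$ yields
\[
\log\det R(\Lambda)\ge n\big(\J(\Lambda)-\J(I/n)\big)\ge0 .
\]
Thus $\det\Lambda_{k+1}=\det\Lambda_k\det R(\Lambda_k)\ge\det\Lambda_k$. As no eigenvalue of $\Lambda_k$ exceeds one, $\Lambda_k\ge(\det\Lambda_0)I$ for all $k$, and Lemma~\ref{lem:rate} applies.

(b) We look for $a\in\D$ such that $\Lambda_{V_a}$ is not a solution and satisfies the hypotheses of Lemma~\ref{lem:trap}. First note that $\hat Q$ is not constant. Otherwise \eqref{eq:perp} would force $\hat Q\equiv1/n$, that is, $I/n\in\Pos$.

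Let $\Omega$ be the finite set of zeros of the polynomial that agrees with $z^{n-1}\|Tv\|^2\hat Q$ on $\T$. For any solution $\sum_iy_iy_i^*$, this polynomial equals
\[
\sum_ip_{y_i}(z)\cdot z^{n-1}\overline{p_{y_i}(1/\bar z)} .
\]
Therefore, if $a\in\D\setminus\Omega$, no solution has its range in $V_a$.

For $t>0$, Lemma~\ref{lem:face}(i) gives $x_t\in\C^n$ such that
\begin{equation}\label{eq:xt}
Q_{x_tx_t^*}=1+t\hat Q=Q_{I+t\hat\Lambda},
\end{equation}
and $p_{x_t}$ has degree $n-1$ and all its zeros in $\D$. Since $\hat Q$ is not constant, no two of the functions $1+t\hat Q$ are proportional, and so no two of the polynomials $p_{x_t}$ are. Only finitely many monic polynomials of degree $n-1$ have all their zeros in $\Omega$. Hence some $p_{x_t}$ has a zero $a\in\D\setminus\Omega$. Fix such $t$ and $a$.

Let $\bar\Lambda:=\Lambda_{V_a}$ be given by Lemma~\ref{lem:face}(ii), let $\bar P$ be the orthogonal projection onto $V_a$, and put $\bar R:=R(\bar\Lambda)$. Then $\bar\Lambda\notin\Sol$ and $\bar P(\bar R-I)\bar P=0$. Since $x_t\in V_a$, it follows from \eqref{eq:perp} and \eqref{eq:xt} that
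\[
\tr\big((\bar R-I)(I+t\hat\Lambda)\big)=x_t^*(\bar R-I)x_t=0 .
\]
By \eqref{eq:convex} with $\Lambda=\hat\Lambda$ and $\Lambda'=\bar\Lambda$,
\[
\tr\big((\bar R-I)\hat\Lambda\big)\ge\J(\bar\Lambda)-\hat\J>0 .
\]
Consequently $\tr(\bar R-I)<0$. The block $\bar R_{11}$ is the identity of order $n-1$, so the scalar block $\bar R_{22}$ is smaller than one, and $\sigma(\bar P,\bar R)\le\bar R_{22}<1$.

Apply Lemma~\ref{lem:trap} with $r=n-1$ and tolerance $\varepsilon':=\frac12\|Q_{\bar\Lambda}-\hat Q\|_\infty>0$. On a non-empty open set of initial conditions, $\lambda_n(\Lambda_k)\to0$ geometrically and $\|Q_{\Lambda_k}-\hat Q\|_\infty\ge\varepsilon'$ for all $k$. This excludes limit points in $\Sol$. Finally, $|\Phi_{\Lambda_k}-\hat\Phi|\ge\Psi\,|Q_{\Lambda_k}-\hat Q|/\|G\|^2$ pointwise, which gives the remaining claim.
\end{proof}

\begin{Remark}
The matrices $\int G\Phi G^*$ span a real space of dimension $2n-1$. For a given filter bank, \eqref{eq:centered} therefore imposes $2n-2$ independent real conditions on the normalized prior, and case (b) occurs for an open dense set of priors. If $G(z)=[z^{-1},\dots,z^{-n}]^\top$, condition \eqref{eq:centered} says that the prior itself satisfies the covariance constraint. \hfill$\diamondsuit$
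\end{Remark}

\begin{Remark}
Let $G(z)=[z^{-1},z^{-2}]^\top$, $\Psi=1+\frac12\cos\theta$ and $\bar\Lambda=\mathrm{diag}(1,0)$. Then
\[
R(\bar\Lambda)=\begin{bmatrix}1&1/4\\1/4&1\end{bmatrix},\qquad\sigma\big(\bar\Lambda,R(\bar\Lambda)\big)=\frac{15}{16}.
\]
Thus $\bar\Lambda\notin\Sol$. Every singular element of $\mathfrak{S}_2$ is a fixed point, and $\|\Lambda_k-P_k\|=\lambda_2(\Lambda_k)$. So Lemma~\ref{lem:trap} shows that $\bar\Lambda$ is Lyapunov stable. This disproves a second conjecture of \cite[Sec.~V]{FRT11}, discussed in \cite[Sec.~IV]{B18}, according to which the rank-one projections outside the closure of $\Pos$ are unstable. \hfill$\diamondsuit$
\end{Remark}

The initial conditions found in Theorem~\ref{thm:dich}(b) are nearly singular, so one may hope to avoid them by starting from the center of $\Sn$. The next result shows that this does not work, and that the covariance constraint can be violated almost completely in $n-2$ directions.

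\begin{Theorem}\label{thm:init}
Let $n\ge3$. For every filter bank and every $\varepsilon\in(0,1)$ there is a prior $\Psi$, which is a positive trigonometric polynomial, such that the trajectory of \eqref{eq:PF} with $\Lambda_0=I/n$ satisfies
\[
\lambda_3\big(R(\Lambda_k)\big)\le\varepsilon\qquad\text{for all }k\ge1 .
\]
In particular, this trajectory has no limit point in $\Sol$.
\end{Theorem}

\begin{proof}
We work in the basis of Lemma~\ref{lem:real}, in which all the iterates are real, and we take $r=2$. Put $E:=e_1e_1^\top+e_2e_2^\top$, $E^\perp:=I-E$ and $h:=\xi_1^2+\xi_2^2$. The function $h$ is real analytic, and its zeros are $\theta_3,\dots,\theta_n$.

\emph{Step 1: choice of the prior.} By \eqref{eq:xi}, $\xi_1\xi_2$ takes both signs, and $h$ is not constant on any arc. So there are points $\omega_+,\omega_-$ with $\pm\xi_1(\omega_\pm)\xi_2(\omega_\pm)>0$ and $h(\omega_+)\ne h(\omega_-)$. Let $\nu$ be the probability measure on these two points for which
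\begin{equation}\label{eq:nu}
\int\frac{\xi_1\xi_2}{h}\,\de\nu=0,
\end{equation}
and put $N:=\int\xi\xi^\top\de\nu$. Since $h(\omega_+)\neq h(\omega_-)$, we have $N_{12}\ne0$. For small $\kappa>0$ define
\[
\mu_\kappa:=\tfrac{1-\kappa}{2}(\delta_{\theta_1}+\delta_{\theta_2})+\kappa\nu,
\]
where $\delta_\theta$ is the unit mass at $\theta$. Let $R_\kappa$ and $\J_\kappa$ be defined as $R$ and $\J$, with $\mu_\kappa$ in place of $\mu$. On the compact set $\M_\kappa:=\{\Lambda\in\Sn:m(\Lambda)\ge\kappa^3\}$, the integrands defining $R$ and $\J$ form a bounded equicontinuous family. A Fej\'er mean of $\mu_\kappa$ of high order, mixed with a small constant, therefore gives a positive trigonometric polynomial $\Psi$ with $\int\Psi=1$ and
\begin{equation}\label{eq:approx}
\|R-R_\kappa\|\le\kappa^2,\qquad|\J-\J_\kappa|\le\kappa^2\qquad\text{on }\M_\kappa .
\end{equation}
We show that this prior works when $\kappa$ is small. Below, all constants depend only on $G$ and $\nu$.

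\emph{Step 2: three estimates.} Put $\eta:=\min\{1/8,\,h(\omega_+)/4,\,h(\omega_-)/4\}$. If $\Lambda\in\M_\kappa$ and $\|\Lambda-E/2\|\le\eta$, then $\lambda_2(\Lambda)\ge3/8$ and $Q_\Lambda(\omega_\pm)\ge\eta$. Hence, by \eqref{eq:approx},
\begin{equation}\label{eq:E1}
R(\Lambda)=\frac{e_1e_1^\top}{2\Lambda_{11}}+\frac{e_2e_2^\top}{2\Lambda_{22}}+O(\kappa),\qquad\frac45\le\frac1{2\Lambda_{ii}}\le\frac43\quad(i=1,2).
\end{equation}

Next, for any fixed $C$ and all small $\kappa$, every real $\Lambda\in\Sn$ satisfies
\begin{equation}\label{eq:E2}
\J_\kappa(\Lambda)\le\J_\kappa(E/2)+C\kappa^2\quad\Longrightarrow\quad\|\Lambda-E/2\|\le\eta .
\end{equation}
To see this, write
\begin{equation}\label{eq:Jk}
\J_\kappa(\Lambda)-\J_\kappa(E/2)=-\frac{1-\kappa}{2}\log(4\Lambda_{11}\Lambda_{22})-\kappa\int\log\frac{2Q_\Lambda}{h}\,\de\nu .
\end{equation}
The first term is non-negative and the second is at least $-O(\kappa)$. Let $\Lambda'$ be a limit, as $\kappa\to0$, of real matrices satisfying the hypothesis of \eqref{eq:E2}. Then $4\Lambda'_{11}\Lambda'_{22}=1$ and $\int\log(2Q_{\Lambda'}/h)\,\de\nu\ge0$. The first condition gives $\Lambda'=E/2+\tau(e_1e_2^\top+e_2e_1^\top)$ with $\tau$ real. The second then reads $\int\log(1+4\tau\xi_1\xi_2/h)\,\de\nu\ge0$. By \eqref{eq:nu} and the inequality $\log(1+s)<s$ for $s\ne0$, this forces $\tau=0$. Now \eqref{eq:E2} follows by compactness.

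Finally, $I/n\in\M_\kappa$, so the first iterate is $\Lambda_1=R(I/n)/n=\frac{1-\kappa}2E+\kappa N+O(\kappa^2)$. By first-order perturbation theory, its leading projection is
\begin{equation}\label{eq:P1}
P_1=E+2\kappa\,(E^\perp NE+ENE^\perp)+O(\kappa^2).
\end{equation}
We claim that there is $c>0$ such that, for all small $\kappa$,
\begin{equation}\label{eq:E3}
\|P-P_1\|\le\kappa^{5/4}\quad\Longrightarrow\quad\|P\xi(\theta)\|\ge c\kappa\quad\text{for all }\theta .
\end{equation}
Otherwise, $P_1\xi(\theta)=o(\kappa)$ along a sequence of pairs $(\kappa,\theta)$ with $\kappa\to0$. Then $E\xi(\theta)\to0$. After passing to a subsequence and changing signs, $\xi(\theta)\to e_l$ for some $l\ge3$. The first two coordinates of $P_1\xi(\theta)$ give $\xi_i=-2\kappa N_{il}+o(\kappa)$ for $i=1,2$. Substituting in \eqref{eq:conic} and dividing by $\kappa$, we obtain $a_lN_{1l}+b_lN_{2l}=0$ in the limit. But integrating \eqref{eq:conic} against $\nu$ gives $a_lN_{1l}+b_lN_{2l}=N_{12}\ne0$. This contradiction proves \eqref{eq:E3}.

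\emph{Step 3: induction.} Let $P_k$ be the leading projection of $\Lambda_k$, and put $R_k:=R(\Lambda_k)$. Consider the conditions
\begin{equation}\label{eq:H}
\|\Lambda_k-E/2\|\le\eta,\qquad\|P_k-P_1\|\le\kappa^{5/4},
\end{equation}
which hold for $k=1$. They imply $Q_{\Lambda_k}\ge\lambda_2(\Lambda_k)\|P_k\xi\|^2\ge\frac38c^2\kappa^2\ge\kappa^3$, so that \eqref{eq:E1} applies to $\Lambda_k$. They also imply $\|P_k-E\|=O(\kappa)$. Hence, whenever \eqref{eq:H} holds,
\[
\alpha(P_k,R_k)\ge\tfrac12,\qquad\sigma(P_k,R_k)\le\|(I-P_k)R_k\|\le C_1\kappa ,
\]
with $C_1$ independent of $k$ and $\kappa$. We enlarge $C_1$ so that $\lambda_3(\Lambda_1)\le C_1\kappa$ as well.

Suppose that \eqref{eq:H} holds at the indices $1,\dots,k$. For $1\le i\le k$, Lemma~\ref{lem:step} gives
\[
\lambda_2(\Lambda_{i+1})\ge\tfrac3{16},\qquad\lambda_3(\Lambda_{i+1})\le(C_1\kappa)^{i+1},\qquad\|P_{i+1}-P_i\|\le\tfrac{16}3(C_1\kappa)^{1+i/2}.
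\]
Summing, $\|P_{i+1}-P_1\|=O(\kappa^{3/2})\le\kappa^{5/4}$. By \eqref{eq:E3}, it follows that $m(\Lambda_{i+1})\ge\frac3{16}c^2\kappa^2\ge\kappa^3$. Thus $\Lambda_2,\dots,\Lambda_{k+1}\in\M_\kappa$, and the second condition in \eqref{eq:H} holds at $k+1$.

To obtain the first one, we estimate the cost of $\Lambda_2$. Since $\Lambda_1=E/2+O(\kappa)$, \eqref{eq:E1} gives $R_1-I=-E^\perp+O(\kappa)$. Also $\|\Lambda_1^{1/2}E^\perp\Lambda_1^{1/2}\|=\|E^\perp\Lambda_1E^\perp\|=O(\kappa)$. Hence $\Lambda_2=E/2+O(\kappa)$. Moreover,
\[
\tr(E^\perp\Lambda_2)\le\|E^\perp P_2\|_{\mathrm F}^2+n\lambda_3(\Lambda_2)=O(\kappa^2).
\]
So the first two diagonal entries of $\Lambda_2$ have sum $1-O(\kappa^2)$ and difference $O(\kappa)$, and both terms of \eqref{eq:Jk} are $O(\kappa^2)$ at $\Lambda=\Lambda_2$. By \eqref{eq:approx} and Theorem~\ref{thm:B},
\[
\J_\kappa(\Lambda_{k+1})\le\J(\Lambda_{k+1})+\kappa^2\le\J(\Lambda_2)+\kappa^2\le\J_\kappa(\Lambda_2)+2\kappa^2\le\J_\kappa(E/2)+O(\kappa^2),
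\]
with a constant independent of $k$. Now \eqref{eq:E2} gives the first condition in \eqref{eq:H} at $k+1$.

Therefore \eqref{eq:H} and \eqref{eq:E1} hold for all $k\ge1$, and $\lambda_3(R_k)=O(\kappa)\le\varepsilon$ for small $\kappa$. Since $R$ is continuous on $\M$ and equals $I$ on $\Sol$, no limit point lies in $\Sol$.
\end{proof}

Drawing $\Lambda_0$ at random gives no guarantee either, already for $n=2$.

\begin{Proposition}\label{prop:rand}
Let $\Lambda_0$ have an absolutely continuous distribution on $\M_+$. Let $\Psi_N$ be priors converging weakly to a unit mass at some $\theta_0$. Then the probability that the trajectory for the prior $\Psi_N$ has a limit point in $\Sol$ tends to zero as $N\to\infty$.
\end{Proposition}

\begin{proof}
For $e^{j\theta}\ne e^{j\theta_0}$, the vectors $u_\theta$ and $u_{\theta_0}$ are independent, so $W\mapsto u_\theta^*Wu_{\theta_0}$ maps $\HH_n$ onto $\C$. The pairs $(W,\theta)$ at which this expression vanishes thus form a manifold of dimension $n^2-1$, whose projection is a null cone in $\HH_n$. Also, $u_{\theta_0}^*Wu_{\theta_0}>0$ for $W>0$, and $W\mapsto W^2$ is a diffeomorphism of the positive definite cone. Hence, almost surely, the unit vector $x$ along $\Lambda_0^{1/2}u_{\theta_0}$ satisfies $x^*u_\theta\ne0$ for all $\theta$. Fix such a $\Lambda_0$, take $r=1$, and put $\bar P:=xx^*\in\M$.

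As $N\to\infty$ we have $\Lambda_1\to\bar P$. If, in addition, $\Lambda\to\bar P$, then $R(\Lambda)\to\bar R:=u_{\theta_0}u_{\theta_0}^*/|x^*u_{\theta_0}|^2$. Here $\alpha(\bar P,\bar R)=1$ and $\sigma(\bar P,\bar R)=0$. So there are $\delta,L>0$ such that, for large $N$, the conditions $\|P-\bar P\|\le\delta$ and $\lambda_2(\Lambda)\le\delta$ on $\Lambda$ and its leading projection $P$ imply $\alpha(P,R(\Lambda))\ge1/2$, $\sigma(P,R(\Lambda))\le1/4$ and $\|R(\Lambda)\|\le L$. As long as the iterates meet these two conditions, Lemma~\ref{lem:step} and $\lambda_1\ge1/n$ give
\[
\lambda_2(\Lambda_{k+1})\le4^{-k}\lambda_2(\Lambda_1),\qquad\|P_{k+1}-P_1\|\le4nL\sqrt{\lambda_2(\Lambda_1)} .
\]
By induction, for large $N$ they meet them for all $k\ge1$. Then $\lambda_n(R(\Lambda_k))\le\sigma(P_k,R(\Lambda_k))\le1/4$ for all $k\geq1$, which excludes limit points in $\Sol$. The claim follows by dominated convergence.
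\end{proof}

We now repair the algorithm. Following the suggestion in \cite[Sec.~V]{B18}, we add a term in $\Zz$, which changes neither the cost nor the spectral estimate. For $\Lambda\in\M_+$ define
\[
\Xi(\Lambda):=\begin{cases}\Lambda,&\text{if }\lambda_n(\Lambda)\ge\frac14m(\Lambda),\\[2pt] xx^*+\frac12m(\Lambda)I,&\text{otherwise,}\end{cases}
\]
where $x$ is any vector such that $Q_{xx^*}=Q_\Lambda-\frac12m(\Lambda)$. Such an $x$ exists by Lemma~\ref{lem:face}(i), and it can be computed from one Riccati equation \cite[Lem.~3.1]{FRT11}. Clearly $\Xi(\Lambda)-\Lambda\in\Zz$, so $\Xi(\Lambda)\in\M_+$ by \eqref{eq:perp}.

\begin{Theorem}\label{thm:corr}
For every filter bank, every prior and every $\Lambda_0\in\M_+$, the iteration
\[
\Lambda_{k+1}=\Xi(\Theta(\Lambda_k))
\]
converges geometrically to an element of $\Pos$, and $\Phi_{\Lambda_k}\to\hat\Phi$ uniformly at a geometric rate. Moreover, $\Lambda_{k+1}=\Theta(\Lambda_k)$ for all but finitely many $k$.
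\end{Theorem}

\begin{proof}
We first show that there is $c_1>0$, depending only on $G$ and $\Psi$, such that for $\Lambda\in\M_+$
\begin{equation}\label{eq:barrier}
\lambda_n(\Lambda)\ge\tfrac14m(\Lambda)\quad\Longrightarrow\quad m(\Theta(\Lambda))\ge\min\{m(\Lambda),c_1^2\}.
\end{equation}
Let $c_0\in(0,1]$ be the smallest eigenvalue of $\int u_\theta u_\theta^*\,\de\mu$, and let $L\ge1$ be a Lipschitz constant of $\theta\mapsto u_\theta$. Fix $\theta$, and write $m:=m(\Lambda)$, $q:=Q_\Lambda(\theta)\ge m$ and $y:=\Lambda^{1/2}u_\theta$. Then $\|y\|^2=q$ and
\[
Q_{\Theta(\Lambda)}(\theta)=y^*R(\Lambda)y=\int\frac{|y^*u_\omega|^2}{Q_\Lambda(\omega)}\,\de\mu(\omega).
\]
Since $R(\Lambda)\ge c_0I$, this is at least $m$ when $q\ge m/c_0$. Suppose instead that $q<m/c_0$. We have $y^*u_\theta\ge\sqrt{\lambda_n(\Lambda)}\ge\sqrt m/2$. Hence, on the arc $|\omega-\theta|\le\sqrt{c_0m}/(4L)$,
\[
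|y^*u_\omega|\ge\tfrac12\sqrt m-\sqrt q\,L|\omega-\theta|\ge\tfrac14\sqrt m,\qquad
\sqrt{Q_\Lambda(\omega)}\le\sqrt q+L|\omega-\theta|\le2\sqrt{m/c_0}.
\]
The integrand is thus at least $c_0/64$ on an arc of $\mu$-measure at least $(\min\Psi)\sqrt{c_0m}/(4\pi L)$. This gives $Q_{\Theta(\Lambda)}(\theta)\ge c_1\sqrt m\ge\min\{m,c_1^2\}$ for a suitable $c_1$, and \eqref{eq:barrier} follows.

The map $\Xi$ preserves $m$ and enforces the hypothesis of \eqref{eq:barrier}. Therefore, for all $k\ge1$,
\[
m(\Lambda_k)\ge4c:=\min\{m(\Lambda_1),c_1^2\},\qquad\Lambda_k\ge cI .
\]
By Lemma~\ref{lem:rate}, the series $\sum_k\|\Theta(\Lambda_k)-\Lambda_k\|$ converges. The function $g:=\lambda_n-\frac14m$ is Lipschitz on $\HH_n$. A correction takes place only when $g(\Theta(\Lambda_k))<0$, and right after it we have $g(\Lambda_{k+1})\ge c$. Each pair of consecutive corrections thus uses up a fixed positive amount of the series, so there are only finitely many. The last part of Lemma~\ref{lem:rate} gives the convergence of $\Lambda_k$. That of $\Phi_{\Lambda_k}$ follows because $Q_{\Lambda_k}\ge4c$.
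\end{proof}

As a final result, we show that the restriction $n\ge3$ in Theorem~\ref{thm:init} is sharp.

\begin{Corollary}\label{cor:two}
If $n=2$, then for every filter bank and every prior the trajectory of the uncorrected iteration \eqref{eq:PF} with $\Lambda_0=I/2$ converges geometrically to an element of $\Pos$.
\end{Corollary}

\begin{proof}
In the basis of Lemma~\ref{lem:real} the iterates are real, and $\xi(\theta)$ sweeps all the directions of $\R^2$. Hence $m(\Lambda_k)=\lambda_2(\Lambda_k)$, no correction ever takes place, and Theorem~\ref{thm:corr} applies.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

We have shown that the Pavon--Ferrante algorithm converges globally to a solution exactly when \eqref{eq:centered} holds. In every other case, the singular fixed points allowed by the theorem of \cite{B18} do capture an open set of positive definite initial conditions. A finite number of corrections in $(\mathrm{Range}\,\Gamma)^\perp$ removes this obstruction and gives geometric convergence for all data.

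Two questions about the uncorrected iteration are not answered here. When \eqref{eq:centered} fails, we have not proved that every trajectory has a single limit; the invariance principle used in \cite{B18} gives convergence only to the set of fixed points. Also, for $n\ge3$ we have shown that $I/n$, and almost every other initial condition, fails for some prior. We do not know whether this is true of every element of $\M_+$.

\end{document}
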